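\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}
\newcounter{steps}[thm]
\newtheorem{step}[steps]{Step}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sO}{\mathscr O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sol}{Sol}
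\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spectral synthesis for systems with memory or radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exponential polynomial solutions are dense among the smooth
solutions of any constant coefficient system of linear partial differential
equations with compactly supported memory in time. This was known for
commensurate delays. The same holds with radial kernels in place of memory
kernels. Both results come from a division theorem whose denominators are
entire functions of one variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

A system of homogeneous convolution equations admits \emph{spectral synthesis}
if its solutions of the form $q(x)e^{ix\cdot\zeta}$, with $q$ polynomial, span
a dense subspace of its smooth solutions. Every system on $\bR$ has this
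property \cite{schwartz}. On $\bR^n$, so does every single equation
\cite{malgrange} and every system of differential equations
\cite{ehrenpreis,palamodov}. For general systems it fails as soon as $n\geq2$
\cite{gurevich}.

We settle the case that lies between these theorems: systems that are
arbitrary in one variable and differential in the others. The main technical
result is Theorem \ref{t:div}, a division theorem with bounds.

\subsection{Equations with memory}

Consider any family, finite or not, of equations
\begin{equation}\label{eq:memory}
\sum_{j=1}^{\ell}\sum_{\alpha}
\int \partial_y^\alpha u_j(t-\tau,y)\,d\mu_{j,\alpha}(\tau)=0,
\qquad (t,y)\in\bR\times\omega .
\end{equation}
Here $\omega\subseteq\bR^{n-1}$ is open and convex, each sum is finite, and the
$\mu_{j,\alpha}$ are arbitrary compactly supported distributions on $\bR$.
Theorem \ref{t:syn} shows that every such system admits spectral synthesis.
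There is no condition on the kernels, on the number of equations, or on the
geometry of the zero set of their symbols.

The theorem is proved for a larger class. The time axis may be replaced by
$\bR^k\subseteq\bR^n$, provided that the kernels are finite under the orthogonal
group $O(k)$. For $k=1$ this proviso is empty. For $k=n$ we obtain synthesis for
all systems built from differential operators and radial convolutions. The
system itself need not be rotation invariant.

We also treat inhomogeneous systems (Theorem \ref{t:solv}). If the right hand
side satisfies the algebraic compatibility conditions, then it is a limit of
right hand sides for which the system can be solved. Moreover, the system
becomes exactly solvable once the right hand side is convolved with a nonzero
radial distribution on $\bR^k$ that depends only on the system.

\subsection{Earlier work}

Berenstein and Taylor \cite{bt} proved synthesis for complete intersections
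satisfying a lower bound, the slowly decreasing condition. Whether synthesis
survives for differential-difference systems was studied in \cite{bty,by86}.
For delays in a single variable, Berenstein and Yger \cite{by95} obtained
division theorems from functional equations of Bernstein--Sato type.

The closest result known to us is due to Matsubara-Heo \cite{mh}. Building on a
ring introduced by Gl\"using-L\"uer{\ss}en \cite{gl}, he proved division,
solvability and density theorems for partial differential systems with
\emph{commensurate} time delays. We know of no published result for general
systems with two incommensurable delays, let alone arbitrary distributed
delays. In these cases exact division is false (Remark \ref{r:liouville}), so
the statement to be proved has to change.

On the radial side, Brown, Schreiber and Taylor \cite{bst} proved synthesis for
spaces of scalar functions invariant under all Euclidean motions. We use their
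theorem, and Schwartz's, in the last step of the proof. We do not treat
translations in several independent directions.

\subsection{Notation}\label{ss:notation}

Fix $1\leq k\leq n$ and a nonempty open convex set $\omega\subseteq\bR^{n-k}$.
Put $\Omega=\bR^k\times\omega$. We write
$\zeta=(\zeta',\zeta'')\in\bC^k\times\bC^{n-k}$ and
\[
\theta(\zeta)=\zeta_1^2+\dots+\zeta_k^2 .
\]
The ring of holomorphic germs at $\zeta$ is $\sO_\zeta$. The common zero set
in $\bC^n$ of a tuple $P$ of entire functions is $V(P)$.

We identify a compactly supported distribution $\mu$ with its \emph{symbol}
$\mu(\zeta)=\langle\mu,e^{ix\cdot\zeta}\rangle$, so that convolution becomes
multiplication. If $\mu$ is supported in $\bR^k\times\{0\}$, it acts on
$C^\infty(\Omega)$ by $(\mu\cdot u)(x)=\langle\mu,u(x+\cdot)\rangle$. Then
$\langle F,\mu\cdot u\rangle=\langle F\mu,u\rangle$ for $F\in\sE'(\Omega)$.

For $Q\subseteq\omega$ compact, convex and nonempty, set
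\[
p(\zeta)=|\im\zeta'|+\log(2+|\zeta|^2),\qquad
h_Q(\zeta)=\sup_{y\in Q}\,(-y\cdot\im\zeta'').
\]
Both functions are plurisubharmonic and Lipschitz. By the
Paley--Wiener--Schwartz theorem, $W\coloneqq\sE'(\Omega)$ is the space of entire
functions satisfying $|F|\leq Ce^{Cp+h_Q}$ for some $C$ and $Q$. Likewise, the
compactly supported distributions with support in $\bR^k\times\{0\}$ form the
algebra $B$ of entire functions satisfying $|F|\leq Ce^{Cp}$ for some $C$.
The space $W$ is a $B$-module. By Cauchy's estimates, both are stable under the
derivatives $\partial/\partial\zeta_j$, with no change of $Q$.

\subsection{Sources of the method}

Expressing division theorems as flatness goes back to Malgrange and Palamodov.
Jacobian minors as denominators, and denominators that depend on one variable,
are familiar from the work of Berenstein, Taylor and Yger cited above.
The $L^2$ estimates we need are those of Skoda \cite{skoda}.

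\section{Division with bounds}

\subsection{}

This section shows that local membership in a module of symbols implies global
membership with bounds, up to a factor $g(\theta)$. The factor can be chosen
not to vanish on any prescribed level set of $\theta$.

The only analysis is in Lemma \ref{l:jac}. The algebra of symbols is not
Noetherian, but it becomes so after localizing at one value of $\theta$. We then
apply the lemma at the generic point of each prime ideal and induct on supports.

\subsection{Symbols}

\begin{defin}
Let $\sA\subseteq B$ be the algebra of compactly supported distributions with
support in $\bR^k\times\{0\}$ whose transforms under $O(k)$ span a
finite-dimensional space.
\end{defin}

\begin{example}
For $k=1$ we have $\sA=B$. The equations with coefficients in $\sA$ are then
exactly those of the form \eqref{eq:memory}.
\end{example}

Let $R$ be the ring of entire functions $g(s)$ of one variable such that
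\[
|g(z^2)|\leq C(1+|z|)^Ce^{C|\im z|}
\]
for some $C$. It is a domain containing $\bC[s]$. It is stable under $d/ds$,
and under $g\mapsto(g-g(a))/(s-a)$ for each $a\in\bC$.

If $z^2=\theta(\zeta)$, then $|z|\leq|\zeta'|$ and
\[
2(\im z)^2=|z|^2-\re z^2\leq
|\zeta'|^2-|\re\zeta'|^2+|\im\zeta'|^2=2|\im\zeta'|^2 .
\]
So for $g\in R$, the function $g(\theta)$ is the symbol of a radial, compactly
supported distribution on $\bR^k$. We regard $\sA$ as an $R$-algebra in this
way, and often write $g$ for $g(\theta)$.

\begin{lem}\label{l:symbols}
The natural map $R[\zeta]/(\theta-s)\to\sA$ is an isomorphism. In particular,
$\sA$ is stable under the derivatives $\partial/\partial\zeta_j$.
\end{lem}

\begin{proof}
A compactly supported distribution with support in $\bR^k\times\{0\}$ is uniquely
a finite sum of transverse derivatives of distributions on $\bR^k$. So we may
assume $k=n$.

Choose real homogeneous harmonic polynomials $Y_j$, of degrees $d_j$, that form
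an orthonormal basis of $L^2(S^{k-1})$. They are a basis of $\bC[\zeta]$ over
$\bC[\theta]$. We must therefore show that each $F\in\sA$ is uniquely a finite
sum $\sum Y_j\,g_j(\theta)$ with $g_j\in R$. Put
\[
c_j(z)=\int_{S^{k-1}}F(z\sigma)Y_j(\sigma)\,d\sigma .
\]
Harmonics of different degrees span inequivalent irreducible representations of
$O(k)$, so only finitely many $c_j$ are nonzero. Each $c_j$ is entire, is bounded
by $C(1+|z|)^Ce^{C|\im z|}$, and has the parity of $d_j$. It vanishes to order at
least $d_j$ at $0$, since $Y_j$ is orthogonal to polynomials of lower degree.

Hence $c_j(z)=z^{d_j}g_j(z^2)$ with $g_j\in R$. The identity
$F=\sum Y_j\,g_j(\theta)$ holds on $\bR^k$, and therefore on $\bC^k$. The formula
for $c_j$ also gives uniqueness.
\end{proof}

\subsection{The division theorem}

Let $I\subseteq\sA^\ell$ be a submodule, not necessarily finitely generated. We
write $IW\subseteq W^\ell$ for the set of finite sums of products, and put
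\[
I_\loc=\{F\in W^\ell : F\in I\sO_\zeta\text{ for every }\zeta\in\bC^n\}.
\]

\begin{thm}\label{t:div}
For every $a\in\bC$ there is $g\in R$ such that $g(a)\neq0$ and
\[
g(\theta)\,I_\loc\subseteq IW .
\]
\end{thm}

The proof occupies the rest of this section.

\subsection{Jacobian minors}

We use the following case of \cite[Th\'eor\`eme 1]{skoda}, with $\alpha=2$ in the
notation there. Let $P=(P_1,\dots,P_r)$ be a nonzero tuple of entire functions on
$\bC^n$ with $r\leq n$, and let $\psi$ be plurisubharmonic. If $G$ is entire and
\[
\int|G|^2|P|^{-(4r-2)}e^{-\psi}<\infty ,
\]
then $G=\sum P_iG_i$ for entire functions $G_i$ with
$\int|G_i|^2|P|^{-(4r-4)}e^{-\psi}<\infty$.

\begin{lem}\label{l:jac}
Let $P_1,\dots,P_r\in B$ with $1\leq r\leq n$, and let $J$ be an $r\times r$
minor of their Jacobian matrix. If $F\in W$ vanishes on $V(P)$, then
\[
J^{4r-2}F\in P_1W+\dots+P_rW .
\]
\end{lem}

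\begin{proof}
We may assume that $J\neq0$. Put $m=2r-1$.

\begin{step}
We first replace $F$ by a Taylor polynomial.

Near a point where $J\neq0$, the $P_i$ and the $n-r$ variables not used in the
minor form a coordinate system. Let $\delta_i=\partial/\partial P_i$ in these
coordinates. The vector fields $\delta_i$ commute, and by Cramer's rule the
fields $J\delta_i$ have coefficients in $B$. Induction on $|\alpha|$ gives
$F_\alpha\coloneqq J^{2|\alpha|}\delta^\alpha F\in W$, with the same set $Q$ as
for $F$. Define
\begin{equation}\label{eq:taylor}
G=J^{2m}\sum_{|\alpha|<m}\frac{(-P)^\alpha}{\alpha!}\,\delta^\alpha F
=\sum_{|\alpha|<m}\frac{(-P)^\alpha}{\alpha!}\,J^{2(m-|\alpha|)}F_\alpha .
\end{equation}
Then $G\equiv J^{2m}F$ modulo $\sum P_iW$. So it suffices to prove that
$G\in\sum P_iW$.
\end{step}

\begin{step}
We claim that for some constant $C_1$,
\begin{equation}\label{eq:bound}
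|G|\leq C_1\,|P|^m\,e^{C_1p+h_Q}.
\end{equation}
By continuity, it is enough to check this at points $\zeta$ with
$J(\zeta)\neq0$ and $P(\zeta)\neq0$.

There is a constant $C$, independent of $\zeta$, such that with
$E=Ce^{Cp(\zeta)}$ the following bounds hold on the unit ball about $\zeta$:
\[
|J|,\ |\nabla J|\leq E,\qquad
\Big|\sum c_iJ\delta_i\Big|\leq E|c|\quad(c\in\bC^r),\qquad
|F_\alpha|\leq Ee^{h_Q(\zeta)}\quad(|\alpha|<m).
\]
Put $T=|J(\zeta)|^2/(4E^2|P(\zeta)|)$. If $T<2$, then
$|J(\zeta)|^2\leq8E^2|P(\zeta)|$, and \eqref{eq:bound} follows term by term from
the last expression in \eqref{eq:taylor}.

Suppose that $T\geq2$. On the ball of radius $\rho=|J(\zeta)|/2E\leq1/2$ about
$\zeta$ we have $|J|\geq|J(\zeta)|/2$. On this ball, the holomorphic vector field
$Y=-\sum P_i(\zeta)\delta_i$ therefore has norm at most
$2E|P(\zeta)|/|J(\zeta)|=\rho/T$. Its integral curve $\gamma(\tau)$ with
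$\gamma(0)=\zeta$ exists for complex $|\tau|<T$ and stays in the ball. Along it,
$P(\gamma(\tau))=(1-\tau)P(\zeta)$.

Thus $\varphi(\tau)=F(\gamma(\tau))$ is holomorphic for $|\tau|<T$, is bounded by
$Ee^{h_Q(\zeta)}$, and vanishes at $\tau=1$. Its $j$th Taylor coefficient at $0$ is
\[
\varphi_j=\sum_{|\alpha|=j}\frac{(-P(\zeta))^\alpha}{\alpha!}\,\delta^\alpha F(\zeta).
\]
Since $\sum_j\varphi_j=0$, Cauchy's estimates give
\[
|G(\zeta)|=|J(\zeta)|^{2m}\Big|\sum_{j\geq m}\varphi_j\Big|
\leq2|J(\zeta)|^{2m}T^{-m}Ee^{h_Q(\zeta)}
=2(4E^2)^mE\,|P(\zeta)|^me^{h_Q(\zeta)} .
\]
This proves \eqref{eq:bound}.
\end{step}

\begin{step}
By \eqref{eq:bound}, Skoda's theorem applies with $\psi=2h_Q+C_2p$ for $C_2$
large. Since $|P|\leq Ce^{Cp}$, it gives $G=\sum P_iG_i$ with
$\int|G_i|^2e^{-2h_Q-C_3p}<\infty$ for some $C_3$. The mean value inequality on
unit balls shows that $G_i\in W$. \qedhere
\end{step}
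\end{proof}

It will be important that the exponent in Lemma \ref{l:jac} does not depend on
$F$. We also allow $r=0$. In that case $J=1$ and $V(P)=\bC^n$, so a function
vanishing on $V(P)$ is zero.

\subsection{Localization}\label{ss:loc}

Fix $a\in\bC$ for the rest of the section. Let
$\Sigma=\{g\in R:g(a)\neq0\}$, and denote localization at $\Sigma$ by a
subscript $a$.

Every nonzero element of $R$ is a power of $t=s-a$ times an element of $\Sigma$.
Hence $R_a$ is a discrete valuation ring with uniformizer $t$, and
$R_a/t^j=\bC[s]/t^j$. By Lemma \ref{l:symbols}, the ring $A\coloneqq\sA_a$ is
Noetherian, and
\begin{equation}\label{eq:fibre}
A/t^jA=\bC[\zeta]/(\theta-a)^j\qquad(j\geq1).
\end{equation}
Suppose that $\fp$ is a prime of $A$ containing $t$, and let
$\fq=\fp\cap\bC[\zeta]$. Then \eqref{eq:fibre} shows that $\fp=\fq A$, and that
$\bC[\zeta]_\fq\to A_\fp$ is an isomorphism on completions.

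\begin{lem}\label{l:germs}
For every $\zeta\in\bC^n$, the ring $\sO_\zeta$ is flat over $\sA$.
\end{lem}

\begin{proof}
Apply the above with $a=\theta(\zeta)$ and with $\fp$ the kernel of evaluation at
$\zeta$. The map $A_\fp\to\sO_\zeta$ is a local homomorphism of Noetherian local
rings that is an isomorphism on completions. It is therefore flat.
\end{proof}

\begin{lem}\label{l:primes}
Let $\fp$ be a prime of $A$. The local ring $A_\fp$ is regular, and it has a
regular system of parameters $P_1,\dots,P_r\in\fp\cap\sA$ with the following
properties.
\begin{enumerate}
\item The Jacobian matrix of $P_1,\dots,P_r$ has rank $r$ modulo $\fp$.
\item There is $e\in\sA\setminus\fp$ such that every element of $\fp\cap\sA$
vanishes on $V(P)\setminus V(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Jacobian criterion in this form. If $\fq$ is a prime in a polynomial
ring over a field of characteristic zero, then the gradients of a regular system
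of parameters at $\fq$ are linearly independent over the residue field.

Suppose first that $t\in\fp$, and let $\fq=\fp\cap\bC[\zeta]$. Choose a regular
system of parameters $P_i\in\fq$ for $\bC[\zeta]_\fq$. It is also one for
$A_\fp$, and (1) holds. Choose a polynomial $e\notin\fq$ with
$e\fq\subseteq(P)$. Then $V(P)\setminus V(e)\subseteq V(\fq)$. Every element of
$\fp\cap\sA$ is congruent modulo $(\theta-a)\sA$ to an element of $\fq$, and
$\theta-a\in\fq$. This gives (2).

Now suppose that $t\notin\fp$, so that $\fp\cap R=0$. Let $K$ be the fraction
field of $R$. Then $\fp$ corresponds to a prime $\fq\subseteq K[\zeta]$
containing $\theta-s$, and $A_\fp=K[\zeta]_\fq/(\theta-s)$. The gradient
$\nabla\theta$ is nonzero modulo $\fq$, because
$\sum\zeta_j\partial_j\theta=2\theta\equiv2s$ is a unit there. So $\theta-s$
extends to a regular system of parameters
\[
\theta-s,\ \widetilde P_1,\dots,\widetilde P_r\in\fq\cap R[\zeta]
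\]
of $K[\zeta]_\fq$. The images $P_i\in\sA$ of the $\widetilde P_i$ are a regular
system of parameters of $A_\fp$.

By the chain rule, the gradient of the entire function $P_i$ is the $K$-linear
gradient of $\widetilde P_i$ plus $(\partial_s\widetilde P_i)\nabla\theta$. Hence
the Jacobian matrix of $(\theta,P_1,\dots,P_r)$ has an $(r+1)\times(r+1)$ minor
$J'\notin\fp$. This implies (1).

As $\fp$ is finitely generated, there is $e_0\in\sA\setminus\fp$ with
$e_0\fp\subseteq(P)A$. Put $e=e_0J'$. Given $f\in\fp\cap\sA$, there is a nonzero
$g\in R$ with $g(\theta)e_0f\in(P)\sA$. The set $V(P)\setminus V(e)$ is a
manifold on which $\theta$ is a submersion, so $g(\theta)\neq0$ on a dense subset
of it. Therefore $f$ vanishes on this manifold, which proves (2).
\end{proof}

\subsection{Flatness}

Let $\Lambda$ be any set, and let $\bW=\prod_{\lambda\in\Lambda}W$. Working with
this product will give a denominator that does not depend on the function being
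divided.

\begin{prop}\label{p:flat}
The $A$-module $\bW_a$ is flat.
\end{prop}

\begin{proof}
\begin{step}
Let $\fp$ be a prime of $A$, with residue field $\kappa(\fp)$. We show that
$\Tor_i^A(\kappa(\fp),\bW_a)=0$ for all $i>0$.

Take $P_1,\dots,P_r$ as in Lemma \ref{l:primes}. The groups in question are the
Koszul homology groups of $P$ on the localization $\bW_\fp$. So it suffices to
show that each $P_j$ acts injectively on $\bW_\fp/(P_{<j})\bW_\fp$, where
$P_{<j}=(P_1,\dots,P_{j-1})$.

After clearing denominators, we are given $F=(F_\lambda)\in\bW$ with
$P_jF\in(P_{<j})\bW$. Choose maximal minors $J$ and $J_0$ of the Jacobian
matrices of $(P_1,\dots,P_j)$ and $P_{<j}$, both outside $\fp$. The set
$V(P_{<j})\setminus V(J)$ is a manifold on which $dP_j$ is nowhere zero. Since
$P_jF_\lambda$ vanishes on it, so does $F_\lambda$.

Thus $JF_\lambda$ vanishes on all of $V(P_{<j})$. Lemma \ref{l:jac} gives
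$J_0^NJF\in(P_{<j})\bW$, for an exponent $N$ independent of $\lambda$. As
$J_0^NJ\notin\fp$, the claim follows.
\end{step}

\begin{step}
Call an $A$-module $M$ \emph{acyclic} if $\Tor_i^A(M,\bW_a)=0$ for all $i>0$.
This property is stable under extensions and filtered colimits. So it suffices
to show that each $A/\fp$ is acyclic.

If not, choose $\fp$ maximal among the exceptions, and consider
\[
0\to A/\fp\to\kappa(\fp)\to M\to0 .
\]
Every finitely generated submodule of $M$ has a finite filtration with
quotients $A/\fp'$, where $\fp'\supsetneq\fp$. Hence $M$ is acyclic. So is
$\kappa(\fp)$, by Step 1. The long exact sequence now shows that $A/\fp$ is
acyclic, a contradiction. \qedhere
\end{step}
\end{proof}

\subsection{From germs to bounds}

Let $M$ be an $\sA$-module. An element $x\in M\otimes_\sA\bW$ has components
$x_\lambda\in M\otimes_\sA W$. We say that $x$ is \emph{locally zero} if there is
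$g\in\Sigma$ such that every $x_\lambda$ maps to zero in $M\otimes_\sA\sO_\zeta$
whenever $g(\theta(\zeta))\neq0$.

\begin{prop}\label{p:local}
If $M$ is finitely generated, then every locally zero element of
$M\otimes_\sA\bW$ is killed by an element of $\Sigma$.
\end{prop}

\begin{proof}
The $A$-module $M_a$ has a finite filtration with quotients of the form $A/\fp$.
We induct on its length. If $M_a=0$, there is nothing to prove.

Otherwise, choose a cyclic submodule $M'\simeq\sA/\fa$ of $M$ whose localization
is the first step $A/\fp$ of the filtration. Then $\fa\subseteq\fp\cap\sA$.

Let $x$ be locally zero. We may multiply $x$ by an element of $\Sigma$, so by
the inductive hypothesis for $M/M'$ we may assume that $x$ is the image of some
$x'\in M'\otimes\bW$. By Lemma \ref{l:germs}, the maps
$M'\otimes\sO_\zeta\to M\otimes\sO_\zeta$ are injective. Hence $x'$ is locally
zero too.

Represent $x'$ by $F=(F_\lambda)\in\bW$. For some $g\in\Sigma$, we have
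$F_\lambda\in\fa\sO_\zeta$ whenever $g(\theta(\zeta))\neq0$. Take $P$ and $e$ as
in Lemma \ref{l:primes}, and a maximal Jacobian minor $J\notin\fp$ of $P$. Each
function $geF_\lambda$ vanishes on $V(P)$. By Lemma \ref{l:jac},
\[
J^Nge\,F\in(P)\bW
\]
for some $N$. So $J^Nge$ kills the image of $x'$ in $(A/\fp)\otimes_A\bW_a$.

But $J^Nge\notin\fp$, so it acts injectively on $A/\fp$. By Proposition
\ref{p:flat}, it also acts injectively on $(A/\fp)\otimes_A\bW_a$. The image of
$x'$ is therefore zero, which means that $x'$ is killed by an element of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:div}]
Take $M=\sA^\ell/I$ and $\Lambda=I_\loc$. The tautological family
$(F)_{F\in I_\loc}$ defines a locally zero element of
$M\otimes\bW=\bW^\ell/I\bW$. By Proposition \ref{p:local}, it is killed by some
$g\in\Sigma$. Taking components gives $gF\in IW$ for all $F\in I_\loc$.
\end{proof}

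\section{Synthesis and solvability}

\subsection{}

We now dualize Theorem \ref{t:div}. Its denominators have no common zero, and
this allows us to remove them after passing to closures. For that we need one
classical result.

\begin{thm}[\cite{schwartz} for $k=1$, \cite{bst} for $k\geq2$]\label{t:bst}
Every nonzero closed subspace of $C^\infty(\bR^k)$ that is invariant under
translations and under $O(k)$ contains a function $e^{iy\cdot\zeta'}$ with
$\zeta'\in\bC^k$.
\end{thm}

The cited theorems say that such a subspace is spanned by exponential
polynomials. One obtains an exponential from these by differentiating.

\subsection{Homogeneous systems}

For a subset $I\subseteq\sA^\ell$, let
\[
\Sol(I)=\Big\{u\in C^\infty(\Omega)^\ell:
\sum_j\mu_j\cdot u_j=0\text{ for all }\mu\in I\Big\}.
\]
This space does not change if $I$ is replaced by the submodule it generates.

\begin{thm}\label{t:syn}
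For every submodule $I\subseteq\sA^\ell$, the solutions $q(x)e^{ix\cdot\zeta}$,
with $q\in\bC[x]^\ell$ and $\zeta\in\bC^n$, span a dense subspace of $\Sol(I)$.
The annihilator of $\Sol(I)$ in $W^\ell$ is $I_\loc$.
\end{thm}

\begin{proof}
By the Hahn--Banach theorem, it is enough to prove two assertions. An element of
$W^\ell$ that kills all the displayed solutions lies in $I_\loc$, and an element
of $I_\loc$ kills $\Sol(I)$.

For the first, suppose that $F\notin I\sO_\zeta$, and let $\fm$ be the maximal
ideal of $\sO_\zeta$. By Krull's theorem,
$F\notin I\sO_\zeta+\fm^N\sO_\zeta^\ell$ for some $N$. Choose a linear functional
on $\sO_\zeta^\ell$ that kills this submodule but not $F$. It is a combination of
derivatives at $\zeta$, so on $W^\ell$ it is given by pairing with a function
$u=q(x)e^{ix\cdot\zeta}$. It kills $IW$, so $u\in\Sol(I)$. By construction,
$\langle F,u\rangle\neq0$.

For the second, put
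\[
\fd=\{g\in R:g(\theta)I_\loc\subseteq IW\},\qquad
U=\{v\in C^\infty(\bR^k):g(\theta)\cdot v=0\text{ for all }g\in\fd\}.
\]
The space $U$ is closed and invariant under translations and $O(k)$. By Theorem
\ref{t:div}, the elements of $\fd$ have no common zero, so $U$ contains no
exponential. Theorem \ref{t:bst} gives $U=0$.

Now let $F\in I_\loc$ and $u\in\Sol(I)$. For $y\in\bR^k$, the translate
$u_y=u(\,\cdot+(y,0))$ also lies in $\Sol(I)$. Put $v(y)=\langle F,u_y\rangle$.
For $g\in\fd$ we have
\[
(g(\theta)\cdot v)(y)=\langle g(\theta)F,u_y\rangle=0 ,
\]
because $g(\theta)F\in IW$. Thus $v\in U=0$, and $\langle F,u\rangle=v(0)=0$.
\end{proof}

\begin{cor}
A family of scalar equations with symbols in $\sA$ has a nonzero solution in
$C^\infty(\Omega)$ if and only if the symbols have a common zero in $\bC^n$.
\end{cor}

\begin{proof}
A common zero $\zeta$ gives the solution $e^{ix\cdot\zeta}$. If there is none,
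then $I_\loc=W$, so $\Sol(I)=0$ by Theorem \ref{t:syn}.
\end{proof}

\begin{rem}
Finiteness under $O(k)$ cannot be dropped when $k\geq2$. Take a system on
$\bR^2$ without synthesis \cite{gurevich}, and add the equations
$\partial u/\partial x_j=0$ for $j>2$. The resulting system on $\bR^n$ has no
synthesis either. So for a linear subspace $L\subseteq\bR^n$, all systems with
kernels supported in $L$ admit synthesis if and only if $\dim L\leq1$.
\end{rem}

\subsection{Inhomogeneous systems}

Let $\Phi$ be an $m\times\ell$ matrix over $\sA$, acting as an operator
$C^\infty(\Omega)^\ell\to C^\infty(\Omega)^m$. Its compatibility conditions form
the module $S=\{\Psi\in\sA^m:\Psi\Phi=0\}$. The range of $\Phi$ is contained in
$\Sol(S)$.

\begin{thm}\label{t:solv}
\leavevmode
\begin{enumerate}
\item The range of $\Phi$ is dense in $\Sol(S)$.
\item For every $a\in\bC$, there is $g\in R$ with $g(a)\neq0$ such that the
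system $\Phi\cdot u=g(\theta)\cdot f$ has a solution
$u\in C^\infty(\Omega)^\ell$ for every $f\in\Sol(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
The annihilator of the range is $N=\{G\in W^m:G\Phi=0\}$. By Lemma
\ref{l:germs}, $S\sO_\zeta$ is the kernel of $\Phi$ on $\sO_\zeta^m$ for each
$\zeta$. Hence $N=S_\loc$. By Theorem \ref{t:syn}, this is also the annihilator
of $\Sol(S)$, which proves (1).

For (2), let $I$ be generated by the rows of $\Phi$, and take $g$ from Theorem
\ref{t:div}. For $F\in I_\loc$, write $gF=G\Phi$ with $G\in W^m$. The assignment
$F\mapsto G$ is a well-defined linear map $I_\loc\to W^m/N$, and its graph is
closed.

The space $I_\loc$ is closed in $W^\ell$, being an annihilator. Now $W$ is the
strong dual of a Fr\'echet--Schwartz space. This class of spaces is stable under
closed subspaces and separated quotients, and the closed graph theorem holds in
it \cite{mv}. So our map is continuous.

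Let $f\in\Sol(S)$. Since $f$ kills $N$, the functional
$F\mapsto\langle G,f\rangle$ is well defined and continuous on $I_\loc$. By
Hahn--Banach and reflexivity, it is given by pairing with some
$u\in C^\infty(\Omega)^\ell$. For $H\in W^m$ and $F=H\Phi$, we may take $G=gH$.
This yields
\[
\langle H,\Phi\cdot u\rangle=\langle gH,f\rangle=\langle H,g(\theta)\cdot f\rangle .
\]
As $H$ is arbitrary, $\Phi\cdot u=g(\theta)\cdot f$.
\end{proof}

\begin{rem}\label{r:liouville}
One cannot take $g=1$ in Theorem \ref{t:solv}, and hence not in Theorem
\ref{t:div}, even for two discrete delays on $\bR$. Let $\beta$ be a Liouville
number, and consider
\[
u(t+1)-u(t)=0,\qquad u(t+\beta)-u(t)=f(t).
\]
This can be solved when $f$ is a $1$-periodic trigonometric polynomial of mean
zero. So $(0,f)$ lies in the closure of the range for every smooth $1$-periodic
$f$ of mean zero. However, $|e^{2\pi ij\beta}-1|$ decays faster than any power of
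$j$ along a subsequence. Taking these numbers as the Fourier coefficients of
$f$ along that subsequence, and zero elsewhere, gives a smooth $f$ for which
there is no smooth solution.
\end{rem}

\subsection{Euclidean motions}

Since Theorem \ref{t:syn} allows infinitely many equations, it also applies to
invariant subspaces that are not given by a system in advance.

\begin{cor}\label{c:motion}
Let $V$ be a finite-dimensional representation of $SO(n)$, with $n\geq2$. Let
$U\subseteq C^\infty(\bR^n,V)$ be a closed subspace that is invariant under
translations and under $u\mapsto\sigma u(\sigma^{-1}\,\cdot\,)$ for
$\sigma\in SO(n)$. Then the exponential polynomials in $U$ are dense in $U$.
\end{cor}

\begin{proof}
Take $k=n$ and choose a basis of $V$. The annihilator $U^\perp$ is closed and
invariant under $SO(n)$. By the Peter--Weyl theorem, its $SO(n)$-finite vectors
form a dense subspace $I$. The components of such a vector are $SO(n)$-finite,
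hence $O(n)$-finite. So $I\subseteq\sA^{\dim V}$.

Translation invariance of $U$ gives $U\subseteq\Sol(I)$. Conversely, an element
of $\Sol(I)$ kills $I$, hence $U^\perp$, and so lies in $U$. Now apply Theorem
\ref{t:syn}.
\end{proof}

\begin{rem}
Let $U$ be a closed subspace of $C^\infty(\bR^n\rtimes SO(n))$ that is invariant
under all left translations and under right translations by $SO(n)$. Its right
isotypic components span a dense subspace, and Corollary \ref{c:motion} applies
to each of them. So $U$ is the closed span of its elements that are exponential
polynomials in $x$ with $SO(n)$-finite coefficients. For the motion group of the
plane, compare \cite{weit}.
\end{rem}

\end{document}
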